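# A short proof of Bernstein's second theorem for vertical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Checa proved that a square, generically consistent, vertically parametrized system has the maximal number of isolated zeros in the torus exactly when an associated ideal has no zeros at toric infinity. We give a short proof that uses no cohomology and no Chern classes. In suitable charts the equations can be solved for some of the parameters, so the compactified incidence variety is irreducible. Every zero at infinity is therefore a limit of torus zeros of generic systems, and Rouché's theorem finishes the proof. We also give a short derivation of Checa's mixed volume formulas.

## 1. Introduction

Let $T=(\mathbb C^*)^n$, let $\gamma_1,\dots,\gamma_m$ span $E=\mathbb C^n$, and let $b_1,\dots,b_m\in\mathbb Z^n$. The associated square *vertical system* is
$$F_u(x)=\sum_{j=1}^m u_j\,x^{b_j}\gamma_j,\qquad u\in\mathbb C^m,\ x\in T.$$
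Let $N(u)$ be the number of isolated zeros of $F_u$ in $T$, counted with multiplicity, and put $d=\sup_u N(u)$.

### Previous results

When the $\gamma_j$ are coordinate vectors, Bernstein [B] proved that $d$ is a mixed volume. His second theorem characterizes the $u$ with $N(u)=d$; see [Mo] for a detailed treatment.

For general vertical systems, Helminck and Ren [HR] expressed $d$ as a tropical intersection number. Esterov [E] and Kaveh, Khovanskii and Spink [KKS] expressed it as a mixed volume of virtual polytopes. Feliu, Henriksson and Pascual-Escudero [FHP] characterized when $d>0$.

Checa [C, Theorem A] extended Bernstein's second theorem to vertical systems. To our knowledge, his is the only previous proof. He also gave new formulas for $d$ [C, Theorems B and C].

### The statement

Call $J\subset\{1,\dots,m\}$ a *basis* if $(\gamma_i)_{i\in J}$ is a basis of $E$, and put
$$\Delta_F=\operatorname{conv}\Big\{\sum_{i\in J}b_i : J\text{ a basis}\Big\}.$$
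Let $X$ be a projective simplicial toric variety whose fan refines the inner normal fan of $\Delta_F$. A ray $\rho$ has primitive generator $v_\rho$, Cox variable $z_\rho$ and divisor $D_\rho=V(z_\rho)$. The boundary is $\partial X=X\setminus T=\bigcup_\rho D_\rho$. Write $\mathbf Vb=(\langle v_\rho,b\rangle)_\rho$, so that $x^b=z^{\mathbf Vb}$.

A divisor $A=\sum k_\rho D_\rho$ has the polytope
$$P_A=\{b:\langle v_\rho,b\rangle\ge-k_\rho\text{ for all }\rho\}.$$
For a maximal cone $\sigma$ with set of rays $\sigma(1)$, define $q_\sigma(A)\in\mathbb Q^n$ by $\langle v_\rho,q_\sigma(A)\rangle=-k_\rho$ for $\rho\in\sigma(1)$. The divisor $A$ is Cartier if and only if all $q_\sigma(A)$ are integral. It is nef if and only if they all lie in $P_A$ [CLS, Chapters 4 and 6].

For $0\ne\varphi\in E^*$, put
$$\nu_\rho(\varphi)=\min\{\langle v_\rho,b_j\rangle:\varphi(\gamma_j)\neq0\}.$$
Fix a Cartier divisor $D=\sum a_\rho D_\rho$ such that the finitely many divisors $D^\varphi=D+\sum_\rho\nu_\rho(\varphi)D_\rho$ are nef. A large multiple of an ample divisor will do. Checa's ideal $I(F_u)$ in the Cox ring is generated by the polynomials
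$$g_{\varphi,b}=\sum_j\varphi(\gamma_j)\,u_j\,z^{\mathbf V(b+b_j)+a},\qquad 0\neq\varphi\in E^*,\quad b\in P_{D^\varphi}\cap\mathbb Z^n.$$
The condition on $b$ says exactly that the terms with $\varphi(\gamma_j)\ne0$ have nonnegative exponents. Remark 3 below matches this description with the notation of [C].

Let $Z_u\subset X$ be the subscheme defined by $I(F_u)$, and let
$$G=\{u\in\mathbb C^m: Z_u\cap\partial X=\varnothing\}.$$

**Theorem 1** ([C, Theorem A]).

* (i) For every $u$, the scheme $Z_u\cap T$ is the zero scheme of $F_u$.
* (ii) The set $G$ is nonempty and Zariski open.
* (iii) For every $u\in G$ we have $N(u)=d$. If $d>0$, then $N(u)<d$ for every $u\notin G$.

**Remark 2.** The theorem shows that $d$ is the generic number of zeros, so $d>0$ means that $F$ is *generically consistent*. This hypothesis appears in [C, Theorem 4.5] but is omitted in the introduction of [C]. It is necessary. For any system with $d=0$, such as $(u_1,\ u_2+u_3x_1+u_4x_2)$, the parameter $u=0$ attains the maximum although $Z_0=X$.

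**Remark 3.** In [C, Definition 3.14] the ideal is described through the toric vector bundle $\mathcal E_F$ with Klyachko filtrations
$$E_\rho^k=\operatorname{span}\{\gamma_j:\langle v_\rho,b_j\rangle\le -k\}.\tag{1}$$
The filtrations of the bundle $\mathcal E_F^\vee(D)$ are $(E_\rho^{1-k+a_\rho})^\perp$. This space contains $\varphi$ exactly when $k\le a_\rho+\nu_\rho(\varphi)$. So the $D^\varphi$ are the divisors required there to be nef, and the sections used there are spanned by the $\varphi\otimes x^b$ with $b\in P_{D^\varphi}\cap\mathbb Z^n$.

Such a section is homogenized as $\varphi\otimes z^{\mathbf Vb+a-\omega}$, and $F_u$ as $\sum_j u_j\gamma_jz^{\mathbf Vb_j+\omega}$, where $\omega_\rho=\max\{k:E^k_\rho=E\}$. Their pairing is $g_{\varphi,b}$. Checa also assumes that $D$ is nef and that some maximal cone is smooth. We use neither assumption.

### What is new

The main contribution is the proof of (iii) in Section 3.

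The proof in [C] constructs a Koszul complex in Cox coordinates and shows that it is exact, using that $X$ is Cohen–Macaulay. It then applies Serre vanishing and Hirzebruch–Riemann–Roch to compute the length of $Z_u$ when $Z_u$ is finite. It also invokes results of [HR] and [FHP], and it refers to Bernstein's argument when $Z_u$ is infinite.

We replace all of this by one observation: the incidence variety over $X$ is irreducible. Finite and infinite $Z_u$ are treated together, and the value of $d$ is never needed.

The local equations (3) and the dimension count for (ii) are Checa's [C, Theorems 3.15 and 3.16], and we rederive them directly from basis exchange. Detecting a missing root by a deformation in which a root escapes to infinity is Bernstein's idea. He constructs the deformation explicitly, whereas here irreducibility supplies it. Incidence varieties are a classical tool, and they are used over the torus in [FHP].

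Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 restates the criterion without a toric variety, and Section 5 proves the formulas of [C] for $d$. No result of [C] is used.

## 2. Local equations

Fix a maximal cone $\sigma$, with affine chart $U_\sigma$. Since the fan refines the normal fan of $\Delta_F$, there is a basis $J$ such that every $v\in\sigma$ attains its minimum on $\Delta_F$ at $\sum_{i\in J}b_i$. Let $(\varphi_i)_{i\in J}$ be the basis of $E^*$ dual to $(\gamma_i)_{i\in J}$.

If $\varphi_i(\gamma_j)\neq0$, then replacing $i$ by $j$ in $J$ again gives a basis. By minimality,
$$\varphi_i(\gamma_j)\ne0\ \Longrightarrow\ \langle v,b_j\rangle\ge\langle v,b_i\rangle\quad\text{for all }v\in\sigma.\tag{2}$$
Hence the functions
$$f_i=x^{-b_i}\varphi_i(F_u)=u_i+\sum_{j\notin J}\varphi_i(\gamma_j)\,u_j\,x^{b_j-b_i}\qquad(i\in J)\tag{3}$$
are regular on $U_\sigma$. By their definition,
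$$F_u=\sum_{i\in J}f_i\,x^{b_i}\gamma_i.\tag{4}$$

**Lemma 4.** The ideal of $Z_u\cap U_\sigma$ is generated by the $f_i$, $i\in J$.

*Proof.* Put $q=q_\sigma(D)\in\mathbb Z^n$. The monomial $z^{\mathbf Vq+a}$ has the same degree as every $g_{\varphi,b}$. It involves only the variables $z_\rho$ with $\rho\notin\sigma(1)$, which are inverted on this chart. Dividing by it, we see that the ideal is generated by the functions
$$x^{b-q}\varphi(F_u)=\sum_{i\in J}\varphi(\gamma_i)\,x^{b+b_i-q}f_i,\qquad \varphi\ne0,\quad b\in P_{D^\varphi}\cap\mathbb Z^n.$$
If $\varphi(\gamma_i)\ne0$, then $\langle v_\rho,b+b_i\rangle\ge-a_\rho=\langle v_\rho,q\rangle$ for $\rho\in\sigma(1)$, so $x^{b+b_i-q}$ is regular on $U_\sigma$. Thus every generator lies in the ideal generated by the $f_i$.

Conversely, (2) and $\varphi_i(\gamma_i)=1$ give $\nu_\rho(\varphi_i)=\langle v_\rho,b_i\rangle$ for $\rho\in\sigma(1)$. Hence $q_\sigma(D^{\varphi_i})=q-b_i$. This lattice point lies in $P_{D^{\varphi_i}}$ because $D^{\varphi_i}$ is nef. The generator with $(\varphi,b)=(\varphi_i,q-b_i)$ is $f_i$. ∎

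## 3. Proof of Theorem 1

We use two textbook facts. Topological terms refer to the Euclidean topology unless we say "Zariski".

* **Density.** A nonempty Zariski open subset of an irreducible quasi-projective complex variety is dense and connected [Mu, (2.33) and (4.16)].
* **Rouché's theorem.** Take a small closed ball around an isolated zero of multiplicity $k$ of $n$ holomorphic functions in $n$ variables. Any sufficiently small perturbation of the functions has exactly $k$ zeros in the ball, counted with multiplicity [GH, §5.2].

**Proof of (i).** On $T$, the $f_i$ are unit multiples of the coordinates of $F_u$ in the basis $(\gamma_i)_{i\in J}$. Apply Lemma 4.

**The incidence variety.** Let
$$W=\{(p,u)\in X\times\mathbb C^m:p\in Z_u\},$$
with projection $\pi:W\to\mathbb C^m$. By Lemma 4, $W$ is Zariski closed and is given over $U_\sigma$ by the equations $f_i=0$. By (3), these equations express the $u_i$ with $i\in J$ as regular functions of $p$ and the other $u_j$. So the part of $W$ over $U_\sigma$ is a graph, isomorphic over $U_\sigma$ to $U_\sigma\times\mathbb C^{m-n}$.

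These irreducible open pieces cover $W$, and they all contain the nonempty part of $W$ over $T$. Therefore **$W$ is irreducible**. The same description shows that the part $\partial W$ lying over $\partial X$ has dimension $(n-1)+(m-n)=m-1$.

**Proof of (ii).** The complement of $G$ is $\pi(\partial W)$. It is Zariski closed because $X$ is projective, and it has dimension at most $m-1$.

**Proof of (iii).** For $u'\in G$, the projective scheme $Z_{u'}$ lies in the affine variety $T$. So it is finite, and all its points contribute to $N(u')$.

Fix any $u\in\mathbb C^m$. Let $K\subset T$ be a union of small disjoint closed balls, one around each of the finitely many isolated zeros of $F_u$. By Rouché's theorem, for all $u'\in G$ close to $u$,
$$N(u')\ge N(u),\quad\text{with equality if and only if } Z_{u'}\subset K.\tag{5}$$

*Suppose $u\in G$.* Then $Z_u$ misses the compact set $X\setminus\operatorname{int}K$. Since $W$ is closed, so does $Z_{u'}$ for all $u'$ close to $u$. By (5), $N$ is locally constant on $G$. Since $G$ is connected, $N$ is constant on $G$. Since $G$ is dense, (5) shows that this constant bounds $N$ on all of $\mathbb C^m$. So the constant is $d$.

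*Suppose $u\notin G$ and $d>0$.* Choose $p\in Z_u\cap\partial X$. The set $\pi^{-1}(G)$ is Zariski open in $W$, and it is nonempty because $d>0$. As $W$ is irreducible, $(p,u)$ is a limit of points $(p',u')\in W$ with $u'\in G$. Since $p$ lies outside the compact set $K$, eventually $p'\notin K$. Then (5) gives $d=N(u')>N(u)$. ∎

## 4. The criterion without a toric variety

Theorem 1 can be stated in terms of face systems, as Bernstein's theorem is. Related nondegeneracy conditions appear in [E] and [KKS]. For $w\in\mathbb Z^n$ and $c\in\mathbb Z$, put
$$F_u^{w,c}(x)=\sum_{\langle w,b_j\rangle=c}u_jx^{b_j}\gamma_j,\qquad E_{w<c}=\operatorname{span}\{\gamma_j:\langle w,b_j\rangle<c\}.$$

**Corollary 5.** Suppose $d>0$. Then $N(u)<d$ if and only if there are $w\in\mathbb Z^n\setminus\{0\}$ and $\xi\in T$ such that $F_u^{w,c}(\xi)\in E_{w<c}$ for all $c$.

*Proof.* The points of $\partial X$ are exactly the limits $p=\lim_{\tau\to0}\tau^w\xi$ with $w\neq0$ and $\xi\in T$. Choose a maximal cone $\sigma$ containing $w$, so that $p\in U_\sigma$, and take $J$ as in Section 2.

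By (2), each $\gamma_j$ is a combination of the $\gamma_i$ with $i\in J$ and $\langle w,b_i\rangle\le\langle w,b_j\rangle$. Hence $F_u^{w,c}(\xi)\in E_{w<c}$ if and only if $\varphi_i(F_u^{w,c}(\xi))=0$ for all $i\in J$ with $\langle w,b_i\rangle=c$. For such $i$, (3) gives $\varphi_i(F_u^{w,c}(\xi))=\xi^{b_i}f_i(p)$. So the stated condition says that $p\in Z_u$, and Theorem 1 applies. ∎

## 5. The value of $d$

For $0\ne e\in E$, put
$$A(e)=\sum_\rho\max\{k:e\in E^k_\rho\}\,D_\rho.$$
These divisors form a finite set $\mathcal S=\{A_1,\dots,A_t\}$. We order divisors coefficientwise. For any divisor $A=\sum k_\rho D_\rho$, let
$$V_A=\bigcap_\rho E_\rho^{k_\rho}=\{0\}\cup\{e\ne0:A(e)\ge A\}.$$
Define integers $\delta_1,\dots,\delta_t$ by the unitriangular system
$$\dim V_A=\sum_{\ell:\,A_\ell\ge A}\delta_\ell\qquad(A\in\mathcal S).\tag{6}$$
Equivalently, $\delta_\ell=\sum_{A_k\ge A_\ell}\mu(A_\ell,A_k)\dim V_{A_k}$, where $\mu$ is the Möbius function of $\mathcal S$.

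In [C, Definition 4.6] this sum is printed over the smaller divisors, but it must run over the larger ones. For the tangent bundle of $\mathbb P^2$ [C, Example 4.13], the printed version makes the formula below equal to $6$. Definition (6) gives the correct count $3$ stated there.

Write $A_\ell=A_\ell'-A_\ell''$ with $A'_\ell$ and $A''_\ell$ nef, and let $\Delta_\ell$ be the virtual polytope $P_{A'_\ell}-P_{A''_\ell}$. If $A_\ell$ is nef, this is just $P_{A_\ell}$. Let $\operatorname{MV}$ be the normalized mixed volume, extended multilinearly, and let $\Delta[r]$ denote $r$ copies of $\Delta$.

**Theorem 6.**

(a) We have
$$d=\int_Xc_n(\mathcal E_F)=\sum_{\substack{r\in\mathbb Z_{\ge0}^t\\ r_1+\dots+r_t=n}}\Bigg(\prod_{\ell=1}^t\binom{\delta_\ell}{r_\ell}\Bigg)\operatorname{MV}(\Delta_1[r_1],\dots,\Delta_t[r_t]).$$

(b) If $\mathcal E_F\cong\bigoplus_{i=1}^n\mathcal O(L_i)$ for invariant Cartier divisors $L_i$, then the $L_i$ are nef and $d=\operatorname{MV}(P_{L_1},\dots,P_{L_n})$.

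Together with Theorem 1, this gives the bounds of [C, Theorems B and C] and, for $d>0$, their equality criteria. The proof of (a) in [C] uses a resolution due to Altmann, Hochenegger and Witt [AHW]. We compare weights at the fixed points instead, a standard method for toric bundles (see [KP]). We use three further textbook facts.

1. If a section of a rank $n$ bundle on $X$ has finitely many zeros, all at smooth points, then their number with multiplicity is $\int_X c_n$ [Fu1, Proposition 14.1].
2. The intersection number of $n$ nef invariant Cartier divisors is the mixed volume of their polytopes [Fu2, §5.4]. By multilinearity this extends to all invariant divisors on $X$ and their virtual polytopes.
3. A class in the equivariant cohomology $H_T^*(X;\mathbb Q)$ is determined by its restrictions to the fixed points [CLS, §12.4].

*Proof.* **Step 1: the bundle.** The bundle and its global generation go back to [KKS]. Let $\mathcal E$ be the $\mathcal O_X$-module of $E$-valued rational functions generated by the $x^{b_j}\gamma_j$. By (4), applied to the unit vectors $u$, it is free on $U_\sigma$ with frame $(x^{b_i}\gamma_i)_{i\in J}$. So $\mathcal E$ is a globally generated toric vector bundle.

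The function $x^be$ is a section on the chart of a ray $\rho$ exactly when
$$e\in\operatorname{span}\{\gamma_j:\langle v_\rho,b-b_j\rangle\ge0\}=E_\rho^{-\langle v_\rho,b\rangle}.$$
Thus $\mathcal E$ has the filtrations (1), that is, $\mathcal E=\mathcal E_F$. By (4) and Lemma 4, $F_u$ is a section with zero scheme $Z_u$. Taking $u\in G$ and using fact 1 gives $d=\int_Xc_n(\mathcal E)$.

In case (b), each summand $\mathcal O(L_i)$ is globally generated, hence nef, and $c_n(\mathcal E)=[L_1]\cdots[L_n]$. Fact 2 proves (b).

**Step 2: equation (6) holds for every invariant divisor $A$.** The $A_\ell\ge A$ are exactly the divisors $A(e)$ with $0\ne e\in V_A$. So both sides of (6) depend only on the subspace $V_A$, and both vanish if $V_A=0$. Otherwise, choose a nonzero $e\in V_A$ outside the finitely many subspaces $E_\rho^k$ that do not contain $V_A$. Then $V_A=V_{A(e)}$, and (6) holds for $A(e)\in\mathcal S$.

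**Step 3: the weights at a fixed point.** Fix $\sigma$ and $J$ as in Section 2. By (2), for $\rho\in\sigma(1)$ the space $E^k_\rho$ is spanned by the $\gamma_i$ with $i\in J$ and $\langle v_\rho,b_i\rangle\le-k$.

Apply (6) to $A=\sum k_\rho D_\rho$, with $k_\rho$ arbitrary for $\rho\in\sigma(1)$ and very negative for all other $\rho$. Writing
$$Q=\{b:\langle v_\rho,b\rangle\le-k_\rho\text{ for all }\rho\in\sigma(1)\},$$
we obtain
$$\#\{i\in J:b_i\in Q\}=\sum_{\ell:\ q_\sigma(A_\ell)\in Q}\delta_\ell .$$
In the coordinates $\langle v_\rho,\cdot\rangle$, $\rho\in\sigma(1)$, all these points are integral, and $Q$ is an arbitrary integer translate of the negative orthant. Taking a finite difference in each $k_\rho$ replaces $Q$ by its apex. So the multiset $(b_i)_{i\in J}$ equals the signed multiset of the points $q_\sigma(A_\ell)$ with multiplicities $\delta_\ell$. Viewing points as linear forms, we get an identity of formal power series:
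$$\prod_{i\in J}(1+b_i)=\prod_{\ell}\big(1+q_\sigma(A_\ell)\big)^{\delta_\ell}.$$

On $U_\sigma$, the bundle $\mathcal E$ has frame $(x^{b_i}\gamma_i)_{i\in J}$, and $\mathcal O(kA_\ell)$ has frame $x^{kq_\sigma(A_\ell)}$ whenever $kA_\ell$ is Cartier. We use the sign convention that a frame $x^b$ has weight $b$. The two sides above are then the restrictions of $c^T(\mathcal E)$ and $\prod_\ell(1+[A_\ell]^T)^{\delta_\ell}$ to the fixed point of $U_\sigma$. By fact 3, these classes agree in every degree. Forgetting the torus action gives
$$c(\mathcal E)=\prod_\ell(1+[A_\ell])^{\delta_\ell}.$$
Expanding the part of degree $n$ by the binomial series and applying fact 2 proves (a). ∎

Checa states (b) for nonsimplicial $X$ as well. The construction of $\mathcal E$ in Step 1 works there unchanged. Pulling back to a projective simplicial refinement preserves the frames, the polytopes $P_{L_i}$, and whether the section $F_u$ has a zero on the boundary. So that case follows too.

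## References

[AHW] K. Altmann, A. Hochenegger, F. Witt, *Toric sheaves and polyhedra*, preprint, 2024.

[B] D. N. Bernstein, *The number of roots of a system of equations*, Funct. Anal. Appl. 9 (1975), 183–185.

[C] C. Checa, *Toric vector bundles and the number of zeros of vertical systems*, arXiv:2608.27019. Theorems A, B and C are the three main theorems of its introduction.

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, American Mathematical Society, 2011.

[E] A. Esterov, *Engineered complete intersections: slightly degenerate Bernstein–Kouchnirenko–Khovanskii*, arXiv:2401.12099.

[FHP] E. Feliu, O. Henriksson, B. Pascual-Escudero, *Generic consistency and nondegeneracy of vertically parametrized systems*, J. Algebra, 2025.

[Fu1] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Fu2] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

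[GH] P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[HR] P. A. Helminck, Y. Ren, *Generic root counts and flatness in tropical geometry*, arXiv:2206.07838.

[KKS] K. Kaveh, A. Khovanskii, H. Spink, *Vector-valued Laurent polynomial equations, toric vector bundles and matroids*, arXiv:2507.09793.

[KP] E. Katz, S. Payne, *Piecewise polynomials, Minkowski weights, and localization on toric varieties*, arXiv:math/0703672.

[Mo] P. Mondal, *How many zeroes? Counting the number of solutions of systems of polynomials via geometry at infinity*, arXiv:1806.05346.

[Mu] D. Mumford, *Algebraic Geometry I: Complex Projective Varieties*, Springer, 1976.
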